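\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathcal S_0}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Weingarten hypersurfaces between barriers]{Closed Weingarten hypersurfaces between barriers: sharp conditions on the curvature function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed strictly convex hypersurfaces with $F=f(x,\nu)$ are constructed between barriers in Riemannian and Lorentzian manifolds. An integral test decides for which of Gerhardt's curvature functions the barriers alone suffice. If there is a strictly convex function, his ellipticity condition is relaxed to one of Osgood type. For surfaces we obtain necessary and sufficient conditions in both situations.
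\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $N$ be a smooth Riemannian or Lorentzian manifold of dimension $n+1$, $n\ge2$, and let $\Omega\subset N$ be the region between two closed hypersurfaces. We ask for which $F$ the equation
\begin{equation}\label{eq}
F_{|_M}=f(x,\nu)
\end{equation}
has a closed, strictly convex solution $M\subset\bar\Omega$ as soon as the two hypersurfaces are barriers. Here $\nu$ is the normal of $M$, and $f$ is positive and of class $C^{2,\alpha}$. By a \emph{curvature function} we always mean a symmetric, concave function $F\in C^{2,\alpha}(\Gamma_+)\cap C^0(\bar\Gamma_+)$ on the positive cone of $\R^n$ which is homogeneous of degree one, vanishes on $\partial\Gamma_+$, and satisfies $F_i=\partial F/\partial\ka_i>0$.

Gerhardt \cite[Theorems 0.2 and 0.3]{G02} solved \eqref{eq} for the functions of his class $(K)$ that satisfy
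\begin{equation}\label{ger}
F_i\ka_i\ge\e_0F\qquad\forall\,1\le i\le n
\end{equation}
with some $\e_0>0$. In the Lorentzian case he assumed a strictly convex function $\chi\in C^2(\bar\Omega)$. In the Riemannian case he assumed $K_N\le0$ and strictly convex spheres as barriers, which implies that $\chi$ exists. In \cite{G07} he replaced the sign condition by the existence of $\chi$ and of normal Gaussian coordinates covering $\bar\Omega$. If $N$ is Riemannian and $f$ does not depend on $\nu$, general concave $F$ are possible \cite{G08}.

The dependence on $\nu$ is a real obstacle. Guan, Ren and Wang \cite{GRW} proved curvature estimates for convex Euclidean solutions when $F$ is an elementary symmetric polynomial $H_k$, and disproved them for the quotients $H_k/H_l$. Recent progress on non-convex solutions for $H_k$ can be found in \cite{RWY,Yan,Yang}, and inverse concave functions are treated in space forms, under convexity conditions on $f$, in \cite{BIS}.

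The function $\chi$ serves to control the ambient curvature, and its removal is related to purely interior estimates. In Euclidean space these hold for the Gaussian curvature $K$ if $n=2$ \cite{He} and for $H_n/H_{n-2}$ \cite{Lu,Liu}, whereas they fail for $K$ if $n\ge3$ \cite{Po}. Surfaces of prescribed Gaussian curvature in spacetimes of constant curvature are studied in \cite{BBZ}.

Our aim is to find out to what extent $\chi$ and \eqref{ger} are needed. In what follows $\Omega$ is open, connected and precompact, and $\bar\Omega$ is a manifold whose boundary consists of two closed, connected hypersurfaces $M_1$, $M_2$ of class $C^{4,\alpha}$.

\subsection{The Lorentzian case}
$N$ is globally hyperbolic with a compact Cauchy hypersurface $\so$. The $M_i$ are space-like and achronal, and $M_2$ lies in the future of $M_1$. Solutions are required to be space-like graphs over $\so$, and $\nu$ is past directed.

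\subsection{The Riemannian case}
Nothing is assumed about the curvature or the topology of $\Omega$. Solutions are required to be connected and embedded and to separate $M_1$ from $M_2$, touching being allowed. The normal $\nu$ points away from the side of $M_1$; thus it points into $\Omega$ on $M_1$ and out of $\Omega$ on $M_2$.

\subsection{The results}

\begin{definition}
$M_2$ is an \emph{upper barrier} if it is strictly convex and $F\ge f$ on it. $M_1$ is a \emph{lower barrier} if $F\le f$ at all points where $M_1$ is strictly convex.

Fix $F$ and the signature. We say that \emph{barriers suffice} for $F$ if \eqref{eq} has a strictly convex solution $M\subset\bar\Omega$ of class $C^{4,\alpha}$ for all $N$, $\Omega$, $f$ such that $M_1$ is a lower and $M_2$ an upper barrier. We say that \emph{barriers and a convex function suffice} if this is true whenever there is, in addition, a strictly convex $\chi\in C^2(\bar\Omega)$.
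\end{definition}

Unless stated otherwise, each of the following theorems holds in both signatures.

\begin{thm}\label{A}
Barriers and a convex function suffice for every curvature function that satisfies
\begin{equation}\label{osg}
F_i\ge m(\ka_i/F)\quad\forall\,i,\qquad\int_1^\infty m(t)\,dt=\infty,
\end{equation}
with a positive, continuous, non-increasing function $m$.
\end{thm}

Condition \eqref{ger} is the case $m=\e_0/t$, so this contains the two theorems of \cite{G02}. We call $F$ \emph{unbounded} if $F(1,\dots,1,t)\to\infty$ as $t\to\infty$, a condition going back to Caffarelli, Nirenberg and Spruck \cite{CNS}. For unbounded $F$ and $r>0$ define $\psi(r)>0$ by
\begin{equation}\label{psi}
F\big(r,\psi(r),r^{-1},\dots,r^{-1}\big)=1,
\end{equation}
where $r^{-1}$ occurs $n-2$ times.

\begin{thm}\label{B}
Let $F\in(K)$ satisfy \eqref{ger}. Then barriers suffice for $F$ if and only if
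\begin{equation}\label{test}
\int_0^1\psi(r)\,dr=\infty.
\end{equation}
\end{thm}

For example, $F=K^{a/n}(\sum_i\ka_i^{-1})^{a-1}$, $0<a\le1$, passes the test exactly when $a\le n/(2n-2)$. For surfaces no structure condition is needed.

\begin{thm}\label{C}
Let $n=2$ and let $F$ be any curvature function.
\begin{enumerate}
\item[(i)] Barriers and a convex function suffice if and only if $F$ is unbounded.
\item[(ii)] Barriers suffice if and only if $F$ is unbounded and \eqref{test} holds.
\end{enumerate}
\end{thm}

For $n=2$, condition \eqref{test} says that $\{\ka\in\Gamma_+:F<1\}$ has infinite area, and it is automatic in the class $(K)$. One would like (i) to be true in all dimensions, but only one implication survives.

\begin{thm}\label{D}
\begin{enumerate}
\item[(i)] If $F$ is not unbounded, there are smooth $f$ and round spheres as barriers, in Euclidean space as well as in de Sitter space, such that $\chi$ exists and \eqref{eq} has no solution.
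\item[(ii)] For every $n\ge3$ there is a smooth unbounded curvature function with the following property. For any $k$ there are $f\in C^k$ and round spheres as barriers in $\R^{n+1}$ such that \eqref{eq} has no solution.
\end{enumerate}
\end{thm}

By (i), the divergence of the integral in \eqref{osg} cannot be weakened in any dimension, see Remark \ref{orl}. We do not obtain a complete classification for $n\ge3$. In particular, we do not know whether Theorem \ref{A} then holds for all unbounded $F\in(K)$.

The curvature estimate rests on a maximum principle for a function of two points, the height of one point of $M$ over the tangent plane at the other. This function comes from the non-collapsing estimates of Andrews \cite{An} and Andrews, Langford and McCoy \cite{ALM}, and the comparison with a non-quadratic modulus follows Ishii and Lions \cite{IL}. Maximum principles in several points have recently been used for interior second derivative estimates, see \cite{HLT} and \cite{sum}. The starting point of our degree argument is adapted from \cite{G07}.

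Sections \ref{s1} and \ref{s2} collect what we need about curvature functions and graphs. The lower order estimates are proved in Section \ref{s3}, and the $C^2$-estimates, for both signatures at once, in Section \ref{s4}. The existence statements follow in Section \ref{s5}, and the non-existence statements in Section \ref{s6}.

\section{Curvature functions}\label{s1}

We also regard $F$ as a concave function of positive definite matrices. By homogeneity and concavity,
\begin{equation}\label{conc}
\sum_iF_i(\ka)\ka_i=F(\ka),\qquad\sum_iF_i(\ka)B_{ii}\ge F(B)\quad\forall\,B>0.
\end{equation}
In particular, \eqref{osg} implies $t\,m(t)\le1$ for large $t$.

The class $(K)$ is defined by the inequality
\[
F^{ij,kl}\eta_{ij}\eta_{kl}\le F^{-1}(F^{ij}\eta_{ij})^2-F^{ik}\tilde h^{jl}\eta_{ij}\eta_{kl},
\]
where $\tilde h$ is the inverse of the argument of $F$, cf.\ \cite[Section 1]{G02}. We use it only for diagonal matrices, where it says that
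\begin{equation}\label{logc}
y\mapsto\log F(e^{y_1},\dots,e^{y_n})\quad\text{is concave.}
\end{equation}
By symmetry it follows that
\begin{equation}\label{schur}
F(\beta\ka_1,\beta^{-1}\ka_2,\ka_3,\dots,\ka_n)\le F(\ka)\qquad\text{if }\ka_1\le\ka_2,\ 0<\beta\le1.
\end{equation}
For $n=2$ this gives $F\le F(1,1)\sqrt{\ka_1\ka_2}$, hence $\psi(r)\ge c/r$.

Moreover, $F_i\ka_i/F$ is non-increasing in $\ka_i$ by \eqref{logc}. Letting $\ka_i\to\infty$, we see that the inequality $\sum_jF_j\ka_j^2\ge\e_0FH_1$, which defines the class $(K^*)$ used in \cite{G07}, implies \eqref{ger}. So that class is covered as well.

\begin{lem}\label{LK}
Let $F\in(K)$ satisfy \eqref{ger} and \eqref{test}. Then $\psi(r)\to\infty$ as $r\to0$, and $\int_0^1\min(r^{-1},\psi(r))\,dr=\infty$.
\end{lem}

\begin{proof}
By \eqref{logc} and monotonicity, $Y(t)=\log\psi(e^{-t})-t$ is convex. Condition \eqref{test} means $\int_0^\infty e^Y=\infty$. Hence the limiting slope of $Y$ is non-negative, which gives the first claim. Since $Y$ is eventually monotone, $\int_0^\infty\min(1,e^Y)=\infty$, which is the second.
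\end{proof}

\begin{lem}\label{L2}
Let $n=2$ and let $F$ be unbounded. Put
\[
m(t)=F_1(t,\psi(t)),\qquad b(t)=F_2(t,\psi(t)),\qquad\tilde m(t)=m(t)\min(1,t/b(t)).
\]
Then \eqref{osg} holds with this $m$, and $\tilde m(t)/t$ is non-increasing. If \eqref{test} holds, then $\int_1^\infty\tilde m=\infty$.
\end{lem}

\begin{proof}
By symmetry and homogeneity, $F_i=m(\ka_i/F)$. Let $k(s)=F(s,1)$. The variables $s=t/\psi(t)$ and $t=s/k(s)$ increase together, and $m=k'$, $b=k-sk'$. Thus $m$ is non-increasing and $b$ is non-decreasing, and the monotonicity of $\tilde m/t$ follows.

For $a=tm=sk'/k\in(0,1)$ we have
\[
m\,dt=a(1-a)\,d\log s,\qquad\frac{da}{d\log s}\le a(1-a).
\]
If $\int^\infty m<\infty$, then $a$ has a limit, which must be $0$ or $1$. In the first case $\int^\infty a\,d\log s<\infty$, so $k$ is bounded. In the second case $\int^\infty(1-a)\,d\log s<\infty$, so $k(s)/s=F(1,1/s)$ does not tend to zero. Both are excluded, and \eqref{osg} follows.

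Now assume \eqref{test} and suppose $\int^\infty\tilde m<\infty$. We have
\[
a+b\psi=1,\qquad-\psi'=m/b,\qquad-t\psi'/\psi=a/(1-a).
\]
Since $\psi$ is its own inverse, the substitution $r=\psi(t)$ gives $\int^\infty tm/b\,dt=\int_0\psi\,dr=\infty$. Hence there are arbitrarily large $t_1$ with $b(t_1)\le t_1$.

If $b(t)\le2t$, then $\tilde m\ge m(t)/4$ on $[t/2,t]$, and therefore $a(t)\le\frac14$ provided $t$ is large. In particular $a(t_1)\le\frac14$ and $t_1\psi(t_1)\ge\frac34$. As long as $a\le\frac12$ for $t\ge t_1$, the function $t\psi$ does not decrease, so $b\le1/\psi\le2t$, and in fact $a\le\frac14$. By continuity, $b\le2t$ for all $t\ge t_1$. But then $\tilde m\ge m/2$, contradicting \eqref{osg}.
\end{proof}

\begin{rem}\label{orl}
Let $m$ be smooth, positive and non-increasing, with $tm\le1$ and $tm=1$ near $0$. The equation $\sum_i\int_1^{\ka_i/F}m=0$ defines a curvature function with $F_i\ge m(\ka_i/F)/n$, and $F$ is unbounded exactly when $\int^\infty m=\infty$. For these functions, in every dimension, barriers and a convex function therefore suffice if and only if the integral diverges. If $m=1/(t\log t)$ for large $t$, then $F(1,\dots,1,t)$ grows like $(\log t)^{1/(n-1)}$, whereas \eqref{ger} forces growth like a power of $t$.
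\end{rem}

\section{Notations and preliminary results}\label{s2}

Let $\sigma=\langle\nu,\nu\rangle=\pm1$. The second fundamental form is defined by $x_{ij}=-\sigma h_{ij}\nu$. In both signatures $-\sigma\nu$ points to the side of $M_1$, which we call the \emph{inside}.

Suppose that an open subset of $N$ is smoothly identified with $\R\times\so$, where $\so$ is closed and the coordinate $t\in\R$ increases towards the inside. We do not require the metric to have a special form. In the Lorentzian case $-t$ is a global time function and the $M_i$ are graphs, cf.\ \cite[Section 2]{G02}. We fix an auxiliary Riemannian metric on $\so$.

The second fundamental form of $\graph u$ is a positive multiple of the ambient Hessian of $u-t$, restricted to the tangent space. Thus, in a chart of $\so$,
\begin{equation}\label{W}
h=\omega W,\qquad W=D^2u+P(x,u,Du),
\end{equation}
where $\omega=\omega(x,u,Du)>0$ and
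\begin{equation}\label{P}
P(x,t,p)(\xi,\xi)=\Gamma^0(X,X)-p_k\Gamma^k(X,X),\qquad X=(p\cdot\xi,\xi).
\end{equation}
Here $\Gamma^0,\Gamma^k$ are the Christoffel symbols of $N$. For bounded $p$ and $\xi$ we read off
\begin{equation}\label{Pp}
\begin{aligned}
P_{p_k}(\xi,\xi)\zeta_k&=-\Gamma^k(X,X)\zeta_k+O(|\zeta\cdot\xi|),\\
P_{p_kp_l}(\xi,\xi)\zeta_k\zeta_l&=O(|\zeta|\,|\zeta\cdot\xi|).
\end{aligned}
\end{equation}
Formula \eqref{W} also gives the comparison principle: where two hypersurfaces touch, the inner one has the larger principal curvatures.

Let $g$ be the induced metric, and let $k_i=\ka_i/f$ be the eigenvalues of $W$ with respect to the metric $a=a(x,u,Du)=fg/\omega$. Then \eqref{eq} becomes
\begin{equation}\label{eq1}
F(k_1,\dots,k_n)=1.
\end{equation}

We say that a family of graphs in $\bar\Omega$ satisfies \emph{lower order estimates} if their $1$-jets lie in a compact set of jets on which $g$ is positive definite.

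\section{Lower order estimates}\label{s3}

\subsection{The Lorentzian case}
The next lemma is due to Gerhardt \cite[Section 4]{G00}. We include the short proof.

\begin{lem}\label{lor}
The convex space-like graphs in $\bar\Omega$ satisfy lower order estimates.
\end{lem}

\begin{proof}
Let $\nabla$ be the induced connection and $u=t_{|_M}$. A unit tangent vector $e$ has length at most $C(1+|\nabla u|)$ in a Riemannian reference metric. Since $dt(\nu)>0$, convexity gives $\nabla^2u(e,e)\ge-C(1+|\nabla u|^2)$. At a positive maximum of $\exp(2Cu)|\nabla u|$ we have $\nabla^2u(e,e)=-2C|\nabla u|^2$ for $e=\nabla u/|\nabla u|$. Hence $|\nabla u|\le1$ there, and $|\nabla u|$ is uniformly bounded.
\end{proof}

\subsection{The Riemannian case}
Here the coordinates have to be constructed. We may assume that $N$ consists of $\bar\Omega$ and two half-infinite collars which are Riemannian products far out. Let $A_1$ be the closed collar attached to $M_1$, and let $A_2=A_1\cup\bar\Omega$.

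Let $3\rho$ be less than the injectivity radius. A closed set is \emph{$\rho$-convex} if it contains the minimizing geodesic between any two of its points at distance less than $\rho$. In a domain with strictly convex boundary, shortest paths are geodesics of $N$. We can therefore fix $\rho$ so that $A_2$ is $\rho$-convex. Let $\mathcal D$ be the class of closed, connected, $\rho$-convex domains $A_1\subset D\subset A_2$ with connected boundary of class $C^{4,\alpha}$.

\begin{lem}\label{riem}
Every sequence in $\mathcal D$ has a subsequence such that $D_j\to D_\infty$ and $\partial D_j\to\partial D_\infty$ in the Hausdorff distance, and for which there are a smooth flow $\phi_t$ and constants $t_0,c>0$ with the following properties for each fixed $j$.
\begin{enumerate}
\item[(i)] The map $(t,x)\mapsto\phi_t(x)$ is an open embedding of $\R\times\partial D_j$, and $\dist(\phi_t(x),\partial D_j)\ge c|t|$ for $|t|\le t_0$. In these coordinates all $\partial D_k$ are graphs, and they satisfy lower order estimates.
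\item[(ii)] The strictly convex $C^{4,\alpha}$ graphs $0\le u\le t_0$ that enclose $A_1$ bound domains in $\mathcal D$, and they satisfy lower order estimates.
\end{enumerate}
\end{lem}

\begin{proof}
A subsequence converges to a closed, connected, $\rho$-convex set $D_\infty\supset A_1$. By joining points to nearby interior balls, we see that the closure of the interior is relatively open in $D_\infty$. Hence it is all of $D_\infty$.

For $D\in\mathcal D$ and $x\in\partial D$ we have
\begin{equation}\label{half}
\langle\exp_x^{-1}y,\nu(x)\rangle\le0\qquad\forall\,y\in D\cap B_\rho(x).
\end{equation}
So $\dist(\exp_x(s\nu),D)\ge s/2$ for small $s>0$, uniformly in $D$, and no limit of points of $\partial D_j$ is interior to $D_\infty$. It follows that $\partial D_j\to\partial D_\infty$, and that compact subsets of the interior of $D_\infty$ eventually lie in $D_j$.

Given $x_0\in\partial D_\infty$, choose a closed ball $B\subset B_{\rho/2}(x_0)$, with center $o$, in the interior of $D_\infty$. If $B\subset D\in\mathcal D$, then \eqref{half} gives $\langle\exp_x^{-1}o,\nu\rangle\le-c<0$ for all $x\in\partial D$ near $x_0$. A partition of unity yields a smooth vector field $Y$ with compact support, a compact set $A$ in the interior of $D_\infty$, and a neighbourhood $U$ of $\partial D_\infty$ disjoint from $A$, such that
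\begin{equation}\label{trans}
\langle Y,\nu\rangle\le-2c\quad\text{on }U\cap\partial D,\qquad\text{whenever }A\subset D\in\mathcal D,
\end{equation}
with a new constant $c>0$. Let $\phi_t$ be the flow of $Y$. For small $t_0$, and after discarding finitely many $j$, we have $A\subset D_j$ and $\phi_t(\partial D_j)\subset U$ for $|t|\le t_0$.

By \eqref{trans}, orbits cross $\partial D_j$ transversally and at most once. Near $\partial D_j$ the signed distance changes along them at a rate of at least $c$. This proves the first two assertions in (i) for small $t_0$. For large $j,k$ and $x\in\partial D_j$ it follows that $\phi_{t_0}(x)\in D_k$ and $\phi_{-t_0}(x)\notin D_k$. So the connected hypersurface $\partial D_k$ is a graph with $|u|\le t_0$, and \eqref{trans} bounds its gradient.

Let $D\subset D_j$ be bounded by a graph as in (ii), and let $p,q\in D$ have distance less than $\rho$. The geodesic from $p$ to $q$ lies in $D_j$, so its image under $\phi_{t_0}$ lies in $D$. Adding two pieces of orbits, we get a path in $D$ from $p$ to $q$, of length less than $3\rho$ if $t_0$ is small. A shortest such path is a geodesic of $N$, hence the minimizing one. Thus $D\in\mathcal D$, and \eqref{trans} applies because $A\subset D$.
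\end{proof}

These coordinates become smooth if the cross-section $\partial D_j$ is replaced by a nearby smooth one. We do this tacitly.

\section{$C^2$-estimates}\label{s4}

We consider three cases simultaneously:
\begin{enumerate}
\item[(I)] \eqref{osg} holds and there is a strictly convex $\chi\in C^2(\bar\Omega)$;
\item[(II)] $F\in(K)$ satisfies \eqref{ger} and \eqref{test}, and $m=\e_0/t$;
\item[(III)] $n=2$, $F$ is unbounded and satisfies \eqref{test}, and $m$ is as in Lemma \ref{L2}.
\end{enumerate}
Put $m_*=m$ in the cases (I) and (II), and $m_*=\tilde m$ in case (III). Then $m_*(t)/t$ is non-increasing, $t\,m_*(t)\le1$ for large $t$, and $\int^\infty m_*=\infty$.

\begin{prop}\label{C2}
In each of the three cases, strictly convex solutions $u\in C^4(\so)$ of \eqref{eq} that satisfy lower order estimates have uniformly bounded principal curvatures. The bound depends on $f$ only through its infimum and its Lipschitz norm on the compact set of jets in question.
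\end{prop}

From now on $\exp$ and $|\cdot|$ refer to the auxiliary metric on $\so$. Fix $\ell_0,C_0>0$ such that $|P|\le C_0$ along the graph in all normal coordinate systems of radius $2\ell_0$. Then $D^2u\ge-C_0$ in these coordinates. Define
\[
z(x,V)=u(\exp_xV)-u(x)-du_x(V),\qquad V\in T_x\so.
\]
In case (I) we regard $\chi$ as a function on $\so$ by restricting it to the graph. In the other cases we put $\chi=0$.

\begin{lem}\label{touch}
There are constants $\mu\ge0$ and $L,\lam_0,\delta,C>0$, depending only on the data, with $\mu=0$ in the cases \textup{(II)} and \textup{(III)}, such that the following holds. Let $\vr=e^{\mu(\chi-\chi(x_0))}$, let $\vt$ be of class $C^2$, and suppose that
\[
Z(x,V)=z(x,\vr(x)V)-\vt(|V|)
\]
has a local maximum at $(x_0,V_0)$, where $\ell=|V_0|\in(0,\ell_0)$. Put
\[
d=\vt'(\ell),\qquad\lam=d/\ell,\qquad\gamma=\lam-\vt''(\ell),\qquad\theta=\vt''(\ell)+C_0,
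\]
and assume $\lam\ge\lam_0$ and $\gamma\ge\sqrt\lam\,d$. Then $\theta>0$. Moreover,
\begin{equation}\label{key}
m_*(L\lam)\,\lam\gamma\le Cd\,\theta,
\end{equation}
provided that, in case \textup{(II)},
\begin{equation}\label{star}
F(\ell,\theta+\ell,\lam,\dots,\lam)\le\delta.
\end{equation}
\end{lem}

\begin{proof}
The constants $c$, $C$ and those implied by $O(\cdot)$ do not depend on $\mu$. We choose $\lam_0$ last, and in particular so that $(1+\mu^2)\ell\le d$.

\emph{Step 1. The derivatives of $Z$.} We use normal coordinates at $x_0=0$ and express $V$ in the radially parallel orthonormal frame. Then
\[
\exp_xV=x+A(x)V+Q(x,V),\qquad A(x)=I+O(|x|^2),
\]
where $Q$ is smooth, $Q(0,V)=0$ and $Q=O(|V|^2)$. Also $du_x(V)=Du(x)\cdot A(x)V$. Write $y=V_0=\ell e$. Below, $\xi$ and $\zeta$ are bounded vectors, $\xi_e=\xi\cdot e$, and subscripts on functions denote directional derivatives.

The conditions $Z_V=0$ and $Z_{VV}\le0$ read
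\begin{equation}\label{ZV}
Du(y)-Du(0)=d\,e,\qquad D^2u(y)\le D^2\vt=\lam I-\gamma\,e\otimes e.
\end{equation}
Hence $d\le C$, $|D^2u(y)|\le\lam$ and $\theta\ge0$. When $x$ moves with velocity $\xi$, the point $\exp_x(\vr V_0)$ moves with velocity
\[
\eta=\xi+\ell\vr_\xi e+O(\ell^2).
\]
Thus $Z_x=0$ gives $d\xi_e+d\ell\vr_\xi-\ell u_{\xi e}(0)=O(\ell^2)$, that is,
\begin{equation}\label{Zx}
u_{\xi e}(0)=\lam\xi_e+d\vr_\xi+O(\ell).
\end{equation}
Differentiating once more and using \eqref{ZV}, we find
\begin{align}
Z_{xV}(\xi,\zeta)&=u_{\xi\zeta}(y)-u_{\xi\zeta}(0)+O((1+\mu)d),\label{ZxV}\\
Z_{xx}(\xi,\xi)&=u_{\eta\eta}(y)-u_{\xi\xi}(0)-\ell u_{\xi\xi e}(0)-2\ell\vr_\xi u_{\xi e}(0)+d\ell\vr_{\xi\xi}+O(d\ell).\label{Zxx}
\end{align}

The indices $0$ and $y$ on $W$, $P$, $a$ indicate the point of evaluation. Let $v_i$ be an $a_0$-orthonormal basis of eigenvectors of $W_0$, with eigenvalues $k_i$, and let $\eta_i$ belong to $\xi=v_i$. With $F_i=F_i(k)$ put
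\[
T=\sum_iF_i,\qquad S=\sum_iF_iW_y(\eta_i,\eta_i),\qquad\mathcal L=\sum_iF_iZ_{xx}(v_i,v_i).
\]

\emph{Step 2. A lower bound for $\mathcal L$.} We substitute $D^2u=W-P$ in \eqref{Zxx}. Let $\partial_e$ be the total derivative at $0$. Semiconvexity and \eqref{ZV} give $u(y)-u(0)-\ell u_e(0)=O(d\ell)$, and \eqref{Zx} gives
\[
Du(y)-Du(0)-\ell D^2u(0)e=-d\ell D\vr+O(\ell^2).
\]
Taylor's formula in the variables $(x,t,p)$ and \eqref{Pp} therefore yield
\[
(P_y-P_0-\ell\partial_eP)(\xi,\xi)=d\ell\,\Gamma^k(X,X)\vr_k+O\big(d\ell(1+|\vr_\xi|)+d^2|\xi_e|\big).
\]
By \eqref{Zx},
\[
d^2|\xi_e|=d\ell\,\lam|\xi_e|\le Cd\ell\big(1+|\vr_\xi|+|W_0(\xi,e)|\big).
\]
Since $P_y-P_0=O(d)$, we also have
\[
P_y(\eta,\eta)-P_y(\xi,\xi)-2\ell\vr_\xi P_0(\xi,e)=O\big(d\ell(1+|\vr_\xi|)\big).
\]
Finally, the chain rule, \eqref{W} and \eqref{P} give
\[
\vr_{\xi\xi}-\Gamma^k(X,X)\vr_k=\vr_\xi^2+\mu\bar\nabla^2\chi(X,X)+\mu\chi_tW_0(\xi,\xi),
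\]
where $\bar\nabla^2$ is the ambient Hessian. The term $\vr_\xi^2$ absorbs the errors containing $|\vr_\xi|$. As $|W_0(v_i,e)|\le Ck_i$, we arrive at
\begin{equation}\label{Zii}
\begin{aligned}
Z_{xx}(v_i,v_i)\ge{}&W_y(\eta_i,\eta_i)-k_i-\ell\,\partial_eW(v_i,v_i)\\
&+(c\mu-C_1)d\ell-C(1+\mu)\ell k_i,
\end{aligned}
\end{equation}
with $C_1$ independent of $\mu$.

By \eqref{Zx}, $|\partial_ea|\le C\lam$. Differentiating \eqref{eq1} once, we get
\[
\sum_iF_i\,\partial_eW(v_i,v_i)=\sum_iF_ik_i\,\partial_ea(v_i,v_i)=O(\lam).
\]
Since $\sum_iF_ik_i=1$, summation of \eqref{Zii} gives
\begin{equation}\label{low}
\mathcal L\ge S-1-Cd+(c\mu-C_1)d\ell\,T.
\end{equation}
Furthermore $a_y(\eta_i,\eta_j)=\delta_{ij}+O(d)$. So \eqref{conc}, applied to the matrix $(W_y(\eta_i,\eta_j))$, and the equation at $y$ imply
\begin{equation}\label{S}
S\ge1-Cd.
\end{equation}
(If $Cd\ge1$ this is trivial.)

\emph{Step 3. An upper bound for $\mathcal L$.} Write $e=e'+e''$, where $e'$ lies in the span of the $v_i$ with $k_i\le L\lam$ and $e''$ in the span of the others. By \eqref{Zx},
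\[
cL\lam|e''|^2\le W_0(e'',e'')\le W_0(e,e)\le2\lam.
\]
We fix $L$ so large that $|e''|\le\frac1{10}$ and $W_0(e'',e'')\ge3\lam|e''|^2$.

The form $E=D^2u(0)-D^2\vt$ then satisfies $E(e'',e'')\ge0$, and $Ee=\gamma e+O((1+\mu)d)$ by \eqref{Zx}. Hence
\[
E(e',e')\ge E(e,e)-2E(e,e'')\ge\tfrac45\gamma-C(1+\mu)d.
\]
We evaluate the non-positive Hessian of $Z$ on the vector $(e',-2e')$. By \eqref{ZxV} the terms with $D^2u(y)$ cancel, and since $\gamma\ge\sqrt\lam\,d$ we obtain
\begin{equation}\label{refl}
Z_{xx}(e',e')\le-4E(e',e')+C(1+\mu)d\le-\gamma.
\end{equation}

If $\theta\le\lam/100$, convexity gives more. The form $D^2u(y)+C_0I$ lies between $0$ and $2\lam I$, and its value on $(e,e)$ is at most $\theta$. Hence
\[
|u_{e'e}(y)|\le|e'|(\sqrt{2\lam\theta}+C_0)\le\lam/5.
\]
With \eqref{Zx} and \eqref{ZxV} this gives $Z_{xV}(e',e)\le-\lam/2$, while $0\le-Z_{VV}(e,e)\le\theta$. As the Hessian is semidefinite, it follows that $\theta>0$ and $Z_{xx}(e',e')\le-\lam^2/(4\theta)$. Since $\gamma\le2\lam$, this and \eqref{refl} show that in either case
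\[
Z_{xx}(e',e')\le-\frac{\lam\gamma}{100\,\theta}.
\]
Using $Z_{xx}\le0$ and the definition of $e'$, we conclude
\begin{equation}\label{up}
\mathcal L\le-c\,\frac{\lam\gamma}\theta\,\min\{F_i:k_i\le L\lam\}\le-c\,m(L\lam)\frac{\lam\gamma}\theta.
\end{equation}

\emph{Step 4. Conclusion.} In case (I) we choose $\mu=C_1/c$. Then \eqref{key} follows from \eqref{low}, \eqref{S} and \eqref{up}.

In case (II) let $C_2$ be so large that $\e=C_1d/C_2\le\min(1,d)$. We claim that
\begin{equation}\label{claim}
k_i+W_y(\eta_i,\eta_i)\ge C_2\ell\qquad\forall\,i.
\end{equation}
If this fails for some $i$, then $|v_i\cdot e|\le C/\lam$ by \eqref{Zx}, so $\eta_i$ and $e$ are almost orthogonal. We have
\[
W_y(\eta_i,\eta_i)<C_2\ell,\qquad W_y(e,e)\le\theta,\qquad0<W_y\le2\lam I.
\]
By the minimax principle, the ordered eigenvalues at $y$ are at most $C\ell$, $C(\theta+\ell)$, $C\lam,\dots,C\lam$. For small $\delta$ this contradicts \eqref{star} and \eqref{eq1}. So \eqref{claim} holds, and $C_1d\ell\,T\le\e(1+S)$. Now \eqref{low} and \eqref{S} give
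\[
\mathcal L\ge(1-\e)(S-1)-2\e-Cd\ge-Cd,
\]
and \eqref{key} follows from \eqref{up}.

In case (III) the smaller of the $k_i$ is bounded by \eqref{eq1}, and $W_0e=\lam e+O(1)$ by \eqref{Zx}. Hence the larger one, call it $t$, lies in $[\lam/L,L\lam]$ if $L$ was chosen large enough. In the notation of Lemma \ref{L2}, the minimum in \eqref{up} equals $m(t)$, and $T\le2b(t)$. Since $\ell\le C/t$, the inequalities \eqref{low}, \eqref{S} and \eqref{up} give
\[
m(t)\lam\gamma\le Cd\,\theta\,(1+b(t)/t).
\]
Thus $\tilde m(t)\lam\gamma\le Cd\,\theta$, and $\tilde m(t)\ge L^{-2}\tilde m(L\lam)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C2}]
Let $\vr=e^{\mu(\chi-\min\chi)}$, so that $1\le\vr\le R$ with a known constant $R$. Put $C_3=C_0R^2$ and $d_0=4R\sup|Du|+4$. With a large constant $B\ge2$ define
\[
w(\tau)=B^{-1}\begin{cases}m_*(L\tau)&\text{in the cases (I), (III)},\\
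\min\big(m_*(L\tau),\tau^{-2}\psi(1/\tau)\big)&\text{in case (II)}.\end{cases}
\]
Then $\tau w\le1$ for large $\tau$, and $\int^\infty w=\infty$; in case (II) this uses Lemma \ref{LK}.

For large $\Lambda$ put
\[
\bar d(\tau)=\int_\tau^\Lambda w,\qquad s(\tau)=\bar d(\tau)/\tau,\qquad\tau_\Lambda\le\tau\le\Lambda,
\]
where $\bar d(\tau_\Lambda)=d_0$. Note that $\tau_\Lambda\to\infty$ as $\Lambda\to\infty$. The function $s$ decreases from $s_\Lambda=d_0/\tau_\Lambda$ to $0$, so we may regard $\tau$ as a function of $s$. Define $\Theta=\Theta_\Lambda\in C^2([0,s_\Lambda])$ by $\Theta(0)=0$ and $\Theta'(s)=\tau s=\bar d$. Then
\begin{equation}\label{Th}
\Theta''=\frac\tau{1+q},\qquad q=\frac{\bar d}{\tau w}\ge\bar d,\qquad\Theta\ge\tfrac12\tau s^2.
\end{equation}
Near $s=0$ we have $\Theta=\frac12\Lambda s^2-c_\Lambda s^3+o(s^3)$ with $c_\Lambda>0$.

We claim that, for suitable $B$ and $\Lambda_0$ depending only on the data,
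\begin{equation}\label{goal}
z(x,\vr(x)V)+\tfrac12C_3|V|^2\le\Theta_\Lambda(|V|)\qquad\text{for }|V|\le s_\Lambda,\ \Lambda\ge\Lambda_0.
\end{equation}
Letting $V\to0$, this bounds the Hessian of $u$ from above by $\Lambda_0$ and proves the proposition.

Write $V=se$ with $|e|=1$. The quotient of the two sides of \eqref{goal} extends continuously to $s=0$. Its maximum depends continuously on $\Lambda$, and by \eqref{Th} it is less than $1$ for very large $\Lambda$, depending on $u$. So if \eqref{goal} fails, the maximum equals $1$ for some $\Lambda\ge\Lambda_0$.

This value is not attained at $s=s_\Lambda$, because there $\Theta\ge d_0s/2$, whereas the left-hand side is at most $(2R\sup|Du|+1)s$. It is not attained at $s=0$ either: the mean of the left-hand sides for $V=\pm se$ would then be $\frac12\Lambda s^2+o(s^3)$, which exceeds $\Theta(s)$ for small $s>0$. Hence equality holds in \eqref{goal} at some $x_0$ with $0<s<s_\Lambda$.

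Let $\vr_0=\vr(x_0)$. After rescaling $V$ by $\vr_0$ we are in the situation of Lemma \ref{touch}, with $\vt(r)=\Theta(r/\vr_0)-\frac12C_3(r/\vr_0)^2$. We find
\[
\ell=\vr_0s,\quad\lam=\frac{\tau-C_3}{\vr_0^2},\quad d\le\bar d,\quad\gamma=\frac{\tau q}{(1+q)\vr_0^2},\quad\theta\le\frac\tau{(1+q)\vr_0^2}.
\]
In particular $\gamma\ge\tau\bar d/((1+d_0)R^2)$. So $\ell<\ell_0$, $\lam\ge\lam_0$ and $\gamma\ge\sqrt\lam\,d$ if $\Lambda_0$ is large.

In case (II) we have $\vr_0=1$ and must check \eqref{star}. Put $\beta=\bar d/d_0\le1$ and $b=2\psi(1/\tau)/B$. By Lemma \ref{LK}, $b\ge2/\tau$ if $\Lambda_0$ is large in terms of $B$. Since $\ell=d_0\beta/\tau$ and $\theta\le\tau^2w/\bar d\le b/(2\bar d)$, we have $\theta+\ell\le d_0b/\beta$. Hence \eqref{schur}, \eqref{ger} and \eqref{psi} give
\[
F(\ell,\theta+\ell,\lam,\dots,\lam)\le d_0F(1/\tau,b,\tau,\dots,\tau)\le d_0(2/B)^{\e_0}\le\delta
\]
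for large $B$.

So \eqref{key} holds in all cases. Since $\gamma\ge q\theta$ and $\tau/(2R^2)\le\lam\le\tau$, it yields $m_*(L\tau)\tau q\le C\bar d$. This means
\[
m_*(L\tau)\le Cw(\tau)\le CB^{-1}m_*(L\tau)
\]
with $C$ independent of $B$, a contradiction for $B>C$.
\end{proof}

\begin{rem}\label{reg}
As $F$ vanishes on $\partial\Gamma_+$, the principal curvatures now stay in a compact subset of $\Gamma_+$. The equation is then uniformly elliptic and concave, with Lipschitz dependence on $x$. The Evans--Krylov theory \cite[Theorems 6.6 and 8.1]{CC} and the Schauder estimates give uniform bounds in $C^{4,\alpha}$.
\end{rem}

\section{Existence of a solution}\label{s5}

We prove that \eqref{eq} is solvable in each of the cases (I), (II), (III). In view of Lemma \ref{L2}, this gives Theorem \ref{A} and the sufficiency in Theorems \ref{B} and \ref{C}. A barrier is called \emph{strict} if its defining inequality is strict.

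\begin{lem}\label{deg}
In coordinates as in Section \ref{s2}, let $u_2<u_1$ be of class $C^{4,\alpha}$. Suppose that $\graph u_2\subset\bar\Omega$ is a strict upper barrier enclosing $M_1$, and that $M_1$ and $\bar\Omega\cap\graph u_1$ are strict lower barriers. Let $\mathcal G$ be the set of strictly convex $C^{4,\alpha}$ graphs $u_2\le u\le u_1$ that enclose $M_1$. If $\mathcal G$ satisfies lower order estimates, then it contains a solution.
\end{lem}

\begin{proof}
By comparison, $\graph u_2$ does not touch $M_1$. After raising $u_2$ slightly we may assume that it is smooth. Let $s=t-u_2(x)$. For small $\e$ the level sets of $s$ with $0\le s\le3\e$ belong to $\mathcal G$ and avoid the lower barriers. Let $k(t,x)$ be the value of $F$ on the level set through $(t,x)$. Choose a smooth positive function $f_0(t,x)$ such that
\[
f_0=ke^{s-\e}\ \text{ for }0\le s\le2\e,\qquad f_0>k\ \text{ for }2\e\le s\le3\e,
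\]
and $f_0$ is very large for $s\ge3\e$.

If a level set of $s$ touches a member of $\mathcal G$, its curvatures at that point are bounded because of the lower order estimates. Comparison at the extrema of $s$ therefore shows that $u_2+\e$ is the only solution of $F=f_0$ in $\mathcal G$. The linearization of $F-f_0$ at this solution has zeroth order coefficient $-k<0$, so it is invertible.

Consider the equations $F=(1-\beta)f_0+\beta f$, $0\le\beta\le1$. By comparison, no solution in $\mathcal G$ touches one of the three barriers. By Proposition \ref{C2} and Remark \ref{reg}, the solutions are bounded in $C^{4,\alpha}$ and their curvatures lie in a compact subset of $\Gamma_+$. Slightly relaxing these bounds, we obtain a bounded open set $\mathcal O\subset\mathcal G$ on whose closure the operators are uniformly elliptic, which contains $u_2+\e$, and whose boundary contains no solution. The degree of Y.\,Y.~Li \cite{Li} is invariant under such a homotopy, and it is $\pm1$ for $\beta=0$. Hence there is a solution for $\beta=1$.

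The degree in \cite{Li} is stated for smoother operators. To meet this requirement, mollify $f$, and mollify $F$ near the relevant compact subset of $\Gamma_+$, which preserves concavity and ellipticity. Define $f_0$ with the mollified $F$. By Remark \ref{reg} and compactness there is still no solution on $\partial\mathcal O$ for fine mollifications, and the resulting solutions subconverge to a solution of \eqref{eq}.
\end{proof}

Let $\zeta$ be smooth with $\zeta=1$ on $M_1$ and $\zeta=-1$ on $M_2$. Both barriers are strict for $fe^{\e\zeta}$, $\e>0$. In the Lorentzian case, Lemmas \ref{lor} and \ref{deg} give solutions for these right-hand sides, and Remark \ref{reg} allows us to let $\e\to0$.

In the Riemannian case we first note a compactness property. If $D_j\in\mathcal D$ have strictly convex boundaries solving $F=f_j$, and $f_j\to f$ in $C^{2,\alpha}$, then a subsequence converges to a domain in $\mathcal D$ whose boundary solves \eqref{eq}. This follows from Lemma \ref{riem}\,(i), Proposition \ref{C2} and Remark \ref{reg}. It is therefore enough to find a solution in $\mathcal D$ when the barriers are strict.

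Let $\mathcal D_+\subset\mathcal D$ consist of the domains bounded by strict upper barriers; then $A_2\in\mathcal D_+$. The functional
\[
J(D)=\int_\Omega\dist(x,D)\,dx
\]
is continuous in the Hausdorff distance, and strictly decreasing with respect to inclusion of closed sets between $A_1$ and $A_2$. Take a sequence $D_j$ in $\mathcal D_+$ along which $J$ tends to its supremum, and apply Lemma \ref{riem}.

Choose $\e_j\downarrow0$ with $F>f+\e_j$ on $\partial D_j$, and put $f_j=f+\e_j+\zeta_j$. Here $\zeta_j\ge0$ is smooth, vanishes within distance $ct_0/2$ of $\partial D_j$, and is so large on $\phi_{t_0}(\partial D_j)$ that this hypersurface is a strict lower barrier for $f_j$. Lemmas \ref{deg} and \ref{riem}\,(ii) provide $D_j'\in\mathcal D$ with $D_j'\subset D_j$ and $F=f_j$ on $\partial D_j'$. Since $f_j>f$, we have $D_j'\in\mathcal D_+$.

A subsequence of $D_j'$ converges to some $D_\infty'\subset D_\infty$ with $J(D_\infty')\le J(D_\infty)$. Hence $D_\infty'=D_\infty$, and both $\partial D_j$ and $\partial D_j'$ tend to $\partial D_\infty$. For large $j$ we thus have $\zeta_j=0$ on $\partial D_j'$, that is, $F=f+\e_j$ there. The compactness property now yields a solution.\qed

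\section{Non-existence results}\label{s6}

We prove the following proposition and Theorem \ref{D}. Together they give the necessity in Theorems \ref{B} and \ref{C}. The first construction wraps a Lipschitz singularity of Pogorelov's type, cf.\ \cite{Po} and \cite[Section 4.4]{Mo}, around a closed geodesic. The other two exploit the vanishing of a radius of curvature, as do the examples in \cite{GRW}.

\begin{prop}
Let $F$ be unbounded with $\int_0^1\psi<\infty$. In either signature there are a smooth metric on $\R\times S^n$, a smooth $f$, and smooth strictly convex spheres as barriers, such that \eqref{eq} has no solution.
\end{prop}

\begin{proof}
Embed a tube $\bar B_1^{n-1}\times S^1$ in $S^n$, with coordinates $(z,\varphi)$, and let $r=|z|$. Consider $\bar g_0=\sigma dt^2+g_t$, where $g_t$ is a smooth family of metrics on $S^n$ with
\[
g_t=|dz|^2+e^{\sigma t^2+2r^2}d\varphi^2\quad\text{on the tube.}
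\]
For a graph $u=u(r)$ over the tube, the eigenvalues of $W$ with respect to $g_t$ are
\begin{equation}\label{eig}
2ru'-u,\qquad u'',\qquad u'/r\quad(n-2\text{ times}).
\end{equation}

Since $\psi$ is integrable, there are $r_0>0$ and $\phi\in C^1([0,1])$, smooth for $r>0$ and constant near $r=1$, such that
\[
\phi(0)=0,\quad\phi'(0)=\tfrac14,\quad0\le\phi'\le\tfrac12,\qquad\phi''\ge\psi\ \text{ on }(0,3r_0].
\]
We extend $\phi$ to $S^n$ by a constant. Let $\beta\ge0$ be a smooth function on $S^n$ which vanishes for $r\le r_0$ and is large outside $\{r<2r_0\}$, and put $\bar g=e^{2\sigma\beta(\phi-t)}\bar g_0$. On $\graph\phi$ this conformal change adds to $W$ the old induced metric multiplied by $\beta\,|\langle d(\phi-t),d(\phi-t)\rangle_{\bar g_0}|$. So $\graph\phi$ is strictly convex away from $r=0$.

For $0<r\le r_0$ and $c\ge0$, the numbers \eqref{eig} for $u=\phi-c$ are at least $r/4$, $\psi(r)$ and $1/(4r)$. By \eqref{psi} and compactness there are $c_0,f_0>0$ such that all graphs $\phi-c$, $0\le c\le c_0$, are strictly convex with $F>f_0$ away from $r=0$.

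Round off $\phi$ in a small neighbourhood of $r=0$ to a smooth radial function $\phi_1$, with $D_z^2\phi_1>0$ and $\phi\le\phi_1<c_0$ there. By \eqref{eig}, $M_2=\graph(\phi_1-c_0)$ is strictly convex, and we decrease $f_0$ so that $F>f_0$ on it. In the region $t\ge1$ change $g_t$ and the conformal factor so that $\bar g=\sigma dt^2+e^{-2\sigma t}g_{S^n}$ near $M_1=\{t=2\}$. Then $M_1$ is strictly convex. For $\sigma=-1$ the metric is globally hyperbolic and all these graphs are space-like and achronal. Finally let $f=f(t)$ equal $f_0$ for $t\le\frac12$, and let it be so large for $1\le t\le2$ that these slices are strict lower barriers.

Suppose that $M$ is a solution. By comparison, $t<1$ on $M$. Let $c=\max_M(\phi-t)\le c_0$, and suppose $c\ge0$. The maximum is not attained at $r=0$, where $\graph(\phi-c)$ has a conical edge that a smooth hypersurface cannot touch from inside. It is not attained elsewhere, by comparison. Hence $c<0$.

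Since $M$ separates the barriers, it meets $\{r=0\}$. The maximum $t_*$ of $t$ on this intersection lies in $(0,1)$, and the half cylinder $\{r=0,\ t\ge t_*\}$ lies inside $M$. Near a maximum point write the inside of $M$ as $\{\Phi\le0\}$ with $d\Phi\ne0$. Then $\Phi_t\le0$ at that point, and $\Phi$ has a maximum there along the circle $\{r=0,\ t=t_*\}$. This circle has curvature vector $-t_*\partial_t$. If $e$ is its unit tangent, strict convexity gives
\[
0\ge\bar\nabla^2\Phi(e,e)-t_*\Phi_t>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}\,\textup{(i)}]
Let $\Omega=\{1<|x|<5\}\subset\R^{n+1}$. We give it either the Euclidean metric, or the metric of the half $X_0<0$ of de Sitter space $\{|X|^2-X_0^2=1\}$, transferred by $x=X/(2|X_0|)$. In the second case $\chi=X_0$ is strictly convex, geodesics are straight lines, and a hyperplane is space-like if it misses $\bar B_{1/2}$. The second fundamental forms for the two metrics are proportional. So for convex hypersurfaces enclosing $B_1$, the ordered principal curvatures at points of $\bar\Omega$ agree up to a bounded factor.

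Let $\omega$ be the Euclidean outer normal. We choose a smooth $f=f(x,\omega)>0$ which equals a small constant $f_0$ on
\[
\{|x|=5\}\cup\{|x|\ge2,\ |\omega_{n+1}|\ge\tfrac12\}
\]
and a large constant $f_1$ on
\[
\{|x|=1\}\cup\{|x|\le4,\ \omega_{n+1}=0\}.
\]
Then the two boundary spheres are barriers. Suppose that $M$ is a solution; it bounds a convex body containing $B_1$.

The lens $Q=\bar B_2(e_{n+1})\cap\bar B_2(-e_{n+1})$ satisfies $B_1\subset Q\subset B_2$, and $|\omega_{n+1}|\ge\frac12$ on its faces. Let $s\le5$ be minimal with $M\subset sQ$. The contact cannot occur on the edge, so at a point of contact all Euclidean curvatures of $M$ are at least $\frac1{10}$. If $s\ge2$, this contradicts $F=f_0$ for small $f_0$. Hence $M\subset B_4$.

The support function of $M$ is at least $1$. At its minimum on the equator $\{\omega_{n+1}=0\}$, at least $n-1$ Euclidean radii of curvature are therefore at least $1$. At the corresponding point of $M$ we get $f_1=F\le C\sup_tF(1,\dots,1,t)$, which is false for large $f_1$.
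\end{proof}

\begin{proof}[Proof of Theorem \ref{D}\,\textup{(ii)}]
With $K=H_n$, define
\[
G_1=\Big(K^{1/n}\frac{H_n}{H_{n-1}}\Big)^{1/2},\quad G_2=\big(K^{1/n}H_1\big)^{1/2},\quad\frac1F=\frac1{H_2/H_1+G_1}+\frac1{G_2}.
\]
Sums, geometric means and harmonic means preserve concavity and monotonicity, and $F\le G_2$. So $F$ is a curvature function. It is unbounded because $G_1$ and $G_2$ are. We construct a singular solution and then show that it excludes any regular one.

Let $q>6k$ be even, $p\in\R$ and $y=(y',y_n)\in\R^{n-2}\times\R$. Near the origin consider
\[
v=\tfrac12|y'|^2-p^{q+2}-p^2|y|^{2q}+y_n^2\big(|y|^q+p^{2q}\big).
\]
Put $r=-v_{pp}$ and $\Delta=\det D_y^2v$. We have $D^2_{y'}v=I+o(1)$, $v_{y'y_n}=O(|y|^q)$ and $\partial_{y_n}^2(y_n^2|y|^q)\ge2|y|^q$. Hence $D_y^2v>0$ away from the origin, and, up to bounded factors,
\[
r\asymp p^q+|y|^{2q},\qquad\Delta\asymp|y|^q+p^{2q}.
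\]
In particular $r^2\le C\Delta$ and $\Delta^2\le Cr$. Inspecting the monomials, we also get
\[
|D^jr|\le Cr^{1-j/q},\qquad|D^j\Delta|\le C\Delta^{1-j/q},\qquad j\le k.
\]

The partial Legendre transform $x_1=-v_p$, $u(x_1,y)=v+px_1$ defines a convex $C^1$ function near the origin. Its gradient is $(p,v_y)$, and away from the origin
\[
D^2u=r^{-1}(dx_1+v_{py}\,dy)^2+D_y^2v>0.
\]
The first term has rank one. Therefore, on $\graph u$, each $rH_j$ is a smooth function of $(p,y)$. It is positive at the origin for $j\le n-1$, and $rH_n$ is a smooth positive multiple of $\Delta$. Since $n\ge3$, the quotient $H_2/H_1$ is smooth and positive, while $G_1$ and $1/G_2$ are smooth multiples of
\[
\Delta^{\frac{n+1}{2n}}r^{-\frac1{2n}}\qquad\text{and}\qquad r^{\frac{n+1}{2n}}\Delta^{-\frac1{2n}}.
\]
The derivatives of order $j\le k$ of these two functions are $O(|(p,y)|^{q/3-2j})$. Thus $F$ extends to a positive $C^k$ function of $(p,y)$.

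Intersect the epigraph of $u$ with a small ball around the origin and round off the edge by a regularized maximum. This gives a closed convex hypersurface $M_*$ which is smooth and strictly convex except at one point $x_*$. Because
\[
u(x_1,0)=c|x_1|^{1+1/(q+1)},\qquad u(0,\dots,0,y_n)=y_n^{q+2},
\]
no strictly convex $C^2$ hypersurface can touch $M_*$ at $x_*$ from either side.

Translate $M_*$ so that it encloses the origin, and use $(p,y)$ as a chart near $x_*$. Then $(x,\nu)$ is a smooth embedding. So is $(x/|x|,\nu)\colon M_*\to S^n\times S^n$, since $\langle dx,\nu\rangle=0$ and $\langle x,\nu\rangle>0$. Extend $|x|^2F$ from its image to a positive function $\Phi\in C^k(S^n\times S^n)$, and put
\[
f(x,\nu)=|x|^{-2}\Phi(x/|x|,\nu).
\]
A small and a large sphere around the origin are barriers for this $f$.

Suppose that $M$ is a solution between them. The smallest dilate $sM_*$ enclosing $M$ touches it at a regular point. Comparison gives $s^{-2}\ge s^{-1}$, so $s\le1$. In the same way, the largest dilate enclosed by $M$ has $s\ge1$. Hence $M=M_*$, which is not of class $C^2$.
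\end{proof}

\begin{thebibliography}{99}
\bibitem{An} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012), 1413--1418.
\bibitem{ALM} B. Andrews, M. Langford, J. McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 23--32.
\bibitem{BBZ} T. Barbot, F. B\'eguin, A. Zeghib, \emph{Prescribing Gauss curvature of surfaces in 3-dimensional spacetimes. Application to the Minkowski problem in the Minkowski space}, Ann. Inst. Fourier 61 (2011), 511--591.
\bibitem{BIS} P. Bryan, M. N. Ivaki, J. Scheuer, \emph{Parabolic approaches to curvature equations}, arXiv:2003.14384.
\bibitem{CC} L. Caffarelli, X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.
\bibitem{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.
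\bibitem{G00} C. Gerhardt, \emph{Hypersurfaces of prescribed curvature in Lorentzian manifolds}, Indiana Univ. Math. J. 49 (2000), 1125--1153.
\bibitem{G02} C. Gerhardt, \emph{Closed Weingarten hypersurfaces in semi-riemannian manifolds}, arXiv:math/0207053.
\bibitem{G08} C. Gerhardt, \emph{Curvature estimates for Weingarten hypersurfaces in Riemannian manifolds}, arXiv:0704.1021.
\bibitem{G07} C. Gerhardt, \emph{A general existence proof for non-linear elliptic equations in semi-Riemannian spaces}, arXiv:0709.3123.
\bibitem{GRW} P. Guan, C. Ren, Z. Wang, \emph{Global $C^2$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. 68 (2015), 1287--1325.
\bibitem{He} E. Heinz, \emph{On elliptic Monge--Amp\`ere equations and Weyl's embedding problem}, J. Analyse Math. 7 (1959), 1--52.
\bibitem{HLT} J.-Y. Hung, J. Liu, N. Trudinger, \emph{A new approach to interior estimates for fully nonlinear elliptic equations}, arXiv:2610.15457.
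\bibitem{sum} \emph{Interior estimates for the 3-sum Hessian equation}, preprint, arXiv:2612.34014.
\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.
\bibitem{Li} Y. Y. Li, \emph{Degree theory for second order nonlinear elliptic operators and its applications}, Comm. Partial Differential Equations 14 (1989), 1541--1578.
\bibitem{Liu} Jianxiang Liu, \emph{Interior curvature estimate for curvature quotient equations on convex hypersurfaces}, arXiv:2505.00360.
\bibitem{Lu} S. Lu, \emph{Interior $C^2$ estimate for Hessian quotient equation in general dimension}, arXiv:2401.12229.
\bibitem{Mo} C. Mooney, \emph{The Monge--Amp\`ere equation}, arXiv:1806.09945.
\bibitem{Po} A. V. Pogorelov, \emph{The Minkowski multidimensional problem}, Winston, 1978.
\bibitem{RWY} C. Ren, Z. Wang, S. Yin, \emph{Global second derivative estimates for $k$-Hessian equations with general right-hand sides}, arXiv:2612.38393.
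\bibitem{Yan} J. Yan, \emph{Global curvature estimates for $\sigma_k$ curvature equations with $k\ge n/2$}, arXiv:2608.25665.
\bibitem{Yang} F. Yang, \emph{Global curvature estimates for $k$-convex hypersurfaces}, arXiv:2609.15858.
\end{thebibliography}
\end{document}
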